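\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}

\theoremstyle{definition}\newtheorem{defn}{Definition}[subsection]
\newtheorem{sit}[defn]{Situation}
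\theoremstyle{remark}\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{question}[defn]{Question}

\title{Uniform boundedness for nonabelian level structures\\ of Markoff type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an analog of the theorems of Mazur and Merel in which torsion points are replaced by solutions of the Markoff equation $x^2+y^2+z^2=xyz$ over $\ol{\bF}_p$. Up to sign changes, the nonzero solutions classify certain $\PGL_2(\ol{\bF}_p)$-local systems on a punctured elliptic curve, so they carry a Galois action. For every odd $d$ and all but finitely many $p$, we show that the number of solutions fixed by Galois is bounded in terms of $d$ alone, for all elliptic curves over all number fields of degree $d$. The same holds over each fixed number field of even degree. Consequently, over any given number field, Chen's modular curves of $\SL_2(\bF_{p^r})$-covers with ramification index $2p$ have no noncuspidal rational points once $p$ and $r$ are large. All constants are effectively computable.
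\end{abstract}

\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, with origin $O$, and let $E^\circ := E-O$. For a finite group $G$, the connected $G$-covers of $E^\circ$ can be viewed as level structures on $E$. Their moduli space $M(G)$ is a union of modular curves, which are often noncongruence \cite{Che18}. Two basic problems are to find the components of $M(G)$ and to find their rational points.

When $G$ is cyclic, $M(G)$ is a model of $Y_1(N)$. It is connected, and the theorems of Mazur \cite{Maz77} and Merel \cite{Mer96} say that it has no points of a given degree once $N$ is large. In other words, the number of rational torsion points on $E$ is bounded in terms of $[K:\bQ]$.

When $G = \SL_2(\bF_p)$, the first problem is solved for large $p$. Building on work of Bourgain, Gamburd, and Sarnak \cite{BGS16}, Chen \cite{Che24} determined the components which classify covers with ramification index $2p$. These covers correspond to solutions of the Markoff equation mod $p$. The other components are treated in \cite{Che26}. On the second problem, Chen deduced from Faltings' theorem that for each large $p$, only finitely many $j$-invariants in $K$ carry a cover with ramification index $2p$. This gives no uniformity as the group varies. Mazur's method is not available, since it rests on Hecke operators, and the survey \cite[\S1.2]{Che25} notes that new arithmetic input is needed to determine rational points on noncongruence modular curves.

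In this paper we prove a uniform boundedness theorem for the level structures attached to the Markoff equation. We state it in \S\ref{ss_main_intro} and give its consequences for rational points in \S\ref{ss_applications_intro}. In \S\ref{ss_summary} we sketch the proof, and in \S\ref{ss_further} we describe its limits and related work.

\subsection{Markoff structures and the main theorem}\label{ss_main_intro}

Let $p$ be an odd prime, let $\bF := \ol{\bF}_p$, and let $\bG := \PGL_2(\bF)$ with the discrete topology. A subgroup of $\bG$ is \emph{elementary} if it fixes a point or preserves a pair of points of $\bP^1(\bF)$.

\begin{defn}\label{def_markoff}
Let $E$ be an elliptic curve over a field $K$ of characteristic 0. A \emph{Markoff structure mod $p$} on $E$ is a $\bG$-conjugacy class of continuous homomorphisms
$$\rho : \pi_1(E^\circ_{\ol K})\longrightarrow\bG$$
with non-elementary image, for which inertia at $O$ has image of order $p$. We write $\bY_p(E)$ for the set of these classes. A class is \emph{$K$-rational} if it is fixed by $\Gal(\ol K/K)$.
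\end{defn}

The set $\bY_p(E)$ is infinite. Taking traces identifies it with the set of nonzero $\bF$-points of the Markoff surface
$$\bX : x^2+y^2+z^2-xyz = 0,$$
modulo negating two coordinates (\S\ref{ss_traces}). It plays the role of $E(\ol K)_{\mathrm{tors}}$.

\begin{thm}[Uniform boundedness; see \S\ref{ss_uniform}]\label{thm_main}\quad
\begin{itemize}
\item[(a)] Let $d$ be odd. There are effectively computable constants $B$ and $P$, depending only on $d$, with the following property. For every prime $p>P$ and every number field $K$ of degree $d$, every elliptic curve over $K$ has at most $B$ Markoff structures mod $p$ which are $K$-rational.
\item[(b)] The same holds over any number field $K$, with $B$ and $P$ depending only on $K$.
\end{itemize}
\end{thm}

The bound is independent of $E$, of $p$, and of the finite field generated by the coefficients of $\rho$. It cannot be replaced by 0, because the curve $y^2 = x^3-1728$ has a $\bQ$-rational Markoff structure mod $p$ for every $p\ge5$ (Remark \ref{remark_example}).

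\subsection{Applications}\label{ss_applications_intro}

Let $q = p^r$. As in \cite[\S5]{Che24}, let $M(\SL_2(\bF_q))_{-2}$ be the part of $M(\SL_2(\bF_q))$ where the monodromy around $O$ has trace $-2$. Let $M_q$ be its quotient by the conjugation action of $\GL_2(\bF_q)$. These are affine curves over $\bQ$, and they are nonempty for $q\ge 13$ \cite[\S5.1]{Che24}.

\begin{thm}[See \S\ref{ss_points}]\label{thm_points}
Let $K$ be a number field, and let $B,P$ be as in Theorem \ref{thm_main}. If $q = p^r$ with $p>P$ and $r>B$, then
$$M_q(K) = \emptyset.$$
In particular, no elliptic curve over $K$ has a geometrically connected $\SL_2(\bF_q)$-cover defined over $K$ which is branched only above the origin, with ramification index $2p$.
\end{thm}

By part (a) of Theorem \ref{thm_main}, the least odd degree of a closed point of $M_{p^r}$ tends to infinity with $\min(p,r)$. There is also a consequence for the regular inverse Galois problem.

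\begin{cor}[See \S\ref{ss_points}]\label{cor_rigp}
With $K$ and $q$ as in Theorem \ref{thm_points}, neither $\PSL_2(\bF_q)$ nor $\PGL_2(\bF_q)$ is the group of a regular Galois extension of $K(t)$ having four branch points, with ramification indices $(2,2,2,p)$.
\end{cor}

\subsection{Summary of the paper}\label{ss_summary}

After some preliminaries in \S\ref{section_structures}, we begin as Mazur does, by reducing at a small auxiliary prime $\ell$. Let $k/\bQ_\ell$ be a finite extension with residue field $\bF_Q$. If $Q$ is an odd power of $\ell$ and the ramification of $k$ is small, we show that the bound already holds over $k$ (Theorem \ref{thm_local}). There are three steps.

\subsubsection{Tameness along the special fiber}
Every fixed $\ell$ divides $|\PSL_2(\bF_q)|$ for many $q$. Thus we cannot use the integral model of $M(G)$ over $\bZ[1/|G|]$, and our covers could a priori be wildly ramified along the special fiber of $E$. In \S\ref{section_tame} we show that this does not happen for $k$-rational structures. A theorem of Miki shows that the cover is separable on the reduced special fibers. We then compare the Hurwitz formulas for the generic and special fibers, and find that wild inertia is a normal subgroup of the monodromy group, hence trivial.

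\subsubsection{Good reduction}
If $E$ has good reduction, a rational structure now gives a tame mod $p$ local system on a curve over $\bF_Q$. By theorems of de Jong and Drinfeld, it comes from a cusp form of bounded level. The number of these forms does not depend on $p$. This replaces the Hasse bound in the abelian theory, and is explained in \S\ref{section_good}.

\subsubsection{Frobenius at the cusps}
For torsion points, the multiplicative case cannot be handled locally, since a Tate curve over $\bQ_\ell$ can have arbitrarily large rational torsion. Markoff structures behave differently. As in \cite[\S4]{Che24}, a cover of a nodal cubic is a cover of $\bP^1-\{0,1,\infty\}$ together with a gluing of the fibers above $0$ and $\infty$. The local system on $\bP^1-\{0,1,\infty\}$ is rigid, but the gluings form a one-parameter family. Frobenius acts on this family. When it acts by a reflection or a dilation, there are at most two fixed points. Otherwise it acts by a translation, which up to roots of unity of bounded order is
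$$Q^2/J^4,\qquad\text{where $J$ is a Jacobi sum over $\bF_Q$.}$$
The number $J$ lies in a field which is unramified at $\ell$. So if $Q$ is an odd power of $\ell$, then $Q^2/J^4$ is not a root of unity, and for large $p$ there are no fixed points. This is carried out in \S\ref{section_cusps}. The theorems above are deduced in \S\ref{section_applications}.

\subsection{Further directions and related work}\label{ss_further}

Our results fall short of a complete analog of the theorems of Mazur and Merel. For small $r$, and in particular for the curves $M_p$ of \cite{Che24}, we do not determine the rational points. We only bound the number of rational structures on each elliptic curve. We also omit finitely many $p$, and we do not treat traces other than $-2$. Finally, in even degree our constants depend on the field, because its small places may all have even residue degree.

\begin{question} Does Theorem \ref{thm_main}(a) hold for even $d$?\end{question}

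The closest earlier work that we know of is the following.
\begin{itemize}
\item For a \emph{fixed} curve, finiteness theorems for Galois-invariant local systems were proved by Litt \cite{Lit21}. The idea of specializing to a finite field and applying the Langlands correspondence, which we use in \S\ref{section_good}, is well known and goes back to Deligne. By itself it gives bounds which depend on the primes of bad reduction.
\item When $E$ has good reduction, Theorem \ref{thm_tame} is essentially a case of the good reduction criterion of Raynaud \cite{Ray99}, as extended by Obus \cite{Obu17} and Phillips \cite{Phi17}. We need multiplicative reduction as well, and we give one proof for both cases.
\item D\`ebes and Fried \cite{DF94} used Mazur's theorem to rule out regular realizations of large dihedral groups over $\bQ$ with few branch points. Cadoret and Tamagawa \cite{CT12} proved that rational points disappear in one-dimensional modular towers, where the prime and the base group are fixed.
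\item The appearance of Jacobi sums in the Galois action on covers of $\bP^1-\{0,1,\infty\}$ is classical; see Ihara \cite{Iha86}.
\end{itemize}

\subsection{Notations and conventions}

The symbol $\pi_1$ denotes the \'etale fundamental group, and $\pi_1^t$ its tame quotient. Groups act on covers from the left.
\begin{itemize}
\item $p$ and $\ell$ are distinct odd primes. Coefficients have characteristic $p$, and special fibers have characteristic $\ell$.
\item $k$ is an extension of $\bQ_\ell$ with ring of integers $\cO$, uniformizer $\varpi$, residue field $\kappa$, and absolute ramification index $e(k)$.
\item If $g\in\bG$ fixes $x\in\bP^1(\bF)$, choose a coordinate with $x=\infty$ and write $g(z) = \delta z+c$. Then $\delta_x(g) := \delta$ is the \emph{multiplier} of $g$ at $x$. If $g$ fixes a second point $x'$, then
\begin{equation}\label{eq_multiplier}
\delta_x(g)\,\delta_{x'}(g) = 1.
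\end{equation}
An element $g\ne1$ has multiplier 1 if and only if it has a single fixed point, if and only if it has order $p$.
\end{itemize}

\section{Markoff structures on elliptic curves}\label{section_structures}

In this section we collect the elementary properties of Markoff structures.

\subsection{Subgroups of $\PGL_2$}

\begin{lemma}\label{lemma_groups} The following are true.
\begin{itemize}
\item[(a)] A non-elementary subgroup of $\bG$ has trivial centralizer.
\item[(b)] A subgroup which has no fixed point and contains an element of order $p$ is non-elementary.
\item[(c)] Every finite $\ell$-subgroup of $\bG$ is cyclic. A finite group which normalizes a nontrivial $\ell$-subgroup is elementary, and has a cyclic subgroup of index at most 2.
\end{itemize}
\end{lemma}
\begin{proof} The centralizer of $g\ne1$ preserves the one or two fixed points of $g$, which gives (a). An element of odd order which preserves a pair of points fixes both, which gives (b). For (c), a nontrivial $\ell$-group has a central element of order $\ell$, so it preserves, hence fixes, the two fixed points of that element. Thus it lies in a torus $T\cong\bF^\times$. Its normalizer preserves the same two points, so it contains $T$ with index at most 2.
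\end{proof}

\subsection{Trace coordinates}\label{ss_traces}

We use the following facts (\cite{Mac69}; see \cite[\S5.2]{Che24}). For $A,A'\in\SL_2(\bF)$ with $(x,y,z) := (\tr A,\tr A',\tr AA')$, we have
\begin{equation}\label{eq_fricke}
\tr[A,A'] = x^2+y^2+z^2-xyz-2.
\end{equation}
The matrices have a common eigenvector if and only if this trace is 2. Every other triple $(x,y,z)$ comes from a pair which is unique up to conjugation.

The group $\Pi := \pi_1(E^\circ_{\ol K})$ is free profinite on two generators whose commutator generates inertia at $O$. Given a Markoff structure, lift the images of the generators to $A,A'\in\SL_2(\bF)$. The commutator has trace $\pm2$, and the trace is not 2, so $(x,y,z)\in\bX(\bF)$. On $\bX$ we have $[A,A'] = -I$ exactly at the origin. By Lemma \ref{lemma_groups}(b), this gives the description of $\bY_p(E)$ stated in \S\ref{ss_main_intro}.

\begin{lemma}\label{lemma_basic} Let $E$ be an elliptic curve over a field $K$ of characteristic 0.
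\begin{itemize}
\item[(a)] A Markoff structure $\rho$ is $K$-rational if and only if it extends to a continuous homomorphism $\pi_1(E^\circ)\to\bG$. The extension is unique, and we also denote it by $\rho$.
\item[(b)] A quadratic twist of $E$ has the same number of $K$-rational Markoff structures as $E$.
\item[(c)] If $\rho$ is $K$-rational and its image contains $\PSL_2(\bF_{p^r})$, then $E$ has at least $r$ Markoff structures mod $p$ which are $K$-rational.
\end{itemize}
\end{lemma}
\begin{proof} If $\rho$ is $K$-rational and $g\in\pi_1(E^\circ)$, then by Lemma \ref{lemma_groups}(a) there is a unique $h\in\bG$ with $\rho(g\gamma g^{-1}) = h\rho(\gamma)h^{-1}$ for all $\gamma\in\Pi$. The map $g\mapsto h$ is the only possible extension. It is continuous, since its kernel is the kernel of the action on the finite group $\Pi/\ker\rho$. The converse is clear, so we get (a).

The automorphism $[-1]$ acts on $\Pi$ by inverting both generators, up to conjugation. This preserves $(x,y,z)$, so $[-1]$ acts trivially on $\bY_p(E)$. This gives (b).

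For (c), let $\sigma$ be the $p$-power automorphism of $\bF$. Each $\sigma^s\circ\rho$ is $K$-rational. If it is conjugate to $\rho$, then the class function $\tr^2/\det$ takes values in $\bF_{p^s}$ on the image of $\rho$. These values include the squares of $\bF_{p^r}$, which generate that field. Hence $r\mid s$.
\end{proof}

\begin{remark}\label{remark_example}
Let $E_0$ be the curve $c_6^2 = c_4^3-1728$. The equation $Y^2 = X^3-27c_4X-54c_6$ defines an elliptic curve over $E_0^\circ$. Its monodromy group is the commutator subgroup of $\SL_2(\bZ)$, and its $j$-invariant has a pole of order 6 at $O$. For $p\ge5$, its $p$-torsion therefore gives a $\bQ$-rational Markoff structure on $E_0$ with image $\PSL_2(\bF_p)$.
\end{remark}

\section{Tameness along the special fiber}\label{section_tame}

In this section $k$ is a finite extension of $\bQ_\ell$, and $E/k$ has semistable reduction. Let $\cE/\cO$ be its minimal Weierstrass model. The special fiber $C$ is a smooth or nodal cubic.

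\subsection{The statement}

\begin{thm}\label{thm_tame} Suppose $2e(k)<\ell-1$. Let $\rho : \pi_1(E^\circ)\to\bG$ be a continuous homomorphism whose restriction to $\pi_1(E^\circ_{\ol k})$ has non-elementary image. Then inertia at the generic point of $C$ has image of order prime to $\ell$.
\end{thm}

The hypothesis on $e(k)$ is used only through the following result.

\begin{thm}[{Miki \cite{Mik74}; see \cite[\S12.2]{Kur00}}]\label{thm_miki} Let $F$ be a complete discretely valued field of mixed characteristic $(0,\ell)$, with absolute ramification index less than $\ell-1$. Then every finite cyclic extension of $F$ has separable residue field extension.
\end{thm}

To prove Theorem \ref{thm_tame}, we may replace $k$ by the completion of its maximal unramified extension. Thus for the rest of \S\ref{section_tame}, the field $\kappa$ is algebraically closed. Let $G$ be the image of $\rho$, a finite non-elementary group. Let $Y\to E$ be the corresponding connected $G$-cover, and let $\cY$ be the normalization of $\cE$ in $Y$. Let $Z$ be the reduced special fiber of $\cY$, with normalization $\wt Z$. The group $G$ permutes the irreducible components of $Z$ transitively, so they have a common multiplicity $m$ in the special fiber. Let $R\subset\cY$ be the closure of the reduced preimage of $O$ in $Y$.

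For a closed point $y\in Z$, let $r_y$ be the number of branches of $Z$ at $y$, that is, the number of points of $\wt Z$ above $y$. Let $h_y := 1$ if $y\in R$, and $h_y := 0$ otherwise.

\subsection{An adjunction formula}

\begin{prop}\label{prop_adjunction} There are rational numbers $c_y\ge0$, almost all zero, such that
$$\frac{|G|}{m} = -2\chi(\cO_{\wt Z})+\sum_{y\in Z}c_y.$$
Moreover $c_y\ge r_y$ if $r_y+h_y\ge2$, and $c_y>r_y$ if $r_y+h_y\ge3$.
\end{prop}
\begin{proof} We use intersection theory on the minimal resolution $g:\cY'\to\cY$; see \cite[Chapter 9]{Liu02}. Let $\mathcal K$ be a canonical divisor of $\cY'/\cO$, and let $Z',R'$ be the strict transforms of $Z,R$. For every effective vertical divisor $V$ we have $(\mathcal K+V)\cdot V = -2\chi(\cO_V)$. This is at least $-2$ if $V$ is reduced and connected. By minimality, $\mathcal K\cdot W\ge0$ for every curve $W$ contracted by $g$.

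Let $T_y$ be the finite nonempty set $g^{-1}(y)\cap(Z'\cup R')$. If $|T_y|=1$, let $A_y := 0$. Otherwise $g^{-1}(y)$ is a connected curve, and we let $A_y$ be a minimal connected union of its components which contains $T_y$, viewed as a reduced divisor. Put
$$A := \sum_yA_y,\qquad L := \mathcal K+Z'+R'+A.$$
We claim that $L\cdot W\ge0$ for every contracted curve $W$. If $W\not\subset A$, each term is nonnegative. If $W\subset A_y$, it suffices to show that $(Z'+R'+A_y-W)\cdot W\ge2$. If $W = A_y$, this holds because $|T_y|\ge2$. Otherwise $W$ meets $A_y-W$. If it did so only once and contained no point of $T_y$, we could remove it from $A_y$, contrary to minimality. This proves the claim.

By the Hurwitz formula for $Y\to E$, the divisor $L$ has degree $|G|$ on the generic fiber. Write the special fiber of $\cY'$ as $mZ'+\sum_Wm_WW$. Intersecting it with $L$ gives
$$\frac{|G|}{m} = -2\chi(\cO_{Z'})+(R'+A)\cdot Z'+\frac1m\sum_Wm_W(L\cdot W).$$
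We have $\chi(\cO_{Z'}) = \chi(\cO_{\wt Z})-\sum_zd_z$, where $d_z$ is the delta invariant of $Z'$ at $z$. So the formula in the statement holds with
$$c_y := \sum_{z\in Z'\cap g^{-1}(y)}\Big(2d_z+\big((R'+A)\cdot Z'\big)_z\Big)+\frac1m\sum_{W\subset g^{-1}(y)}m_W(L\cdot W).$$
All the terms are nonnegative.

Suppose $T_y = \{z\}$. Then $r_y$ branches of $Z'$ pass through the regular point $z$, and so does $R'$ if $h_y=1$. Thus $2d_z\ge r_y(r_y-1)$ and $(R'\cdot Z')_z\ge h_yr_y$. It follows that $c_y\ge r_y(r_y+h_y-1)$, which gives both inequalities.

Suppose $|T_y|\ge2$. Then each of the $r_y$ branches meets $A_y$, so the first sum is at least $r_y$. Moreover
$$L\cdot A_y = (\mathcal K+A_y)\cdot A_y+(Z'+R')\cdot A_y\ge-2+r_y+h_y,$$
so the second sum is positive if $r_y+h_y\ge3$.
\end{proof}

\subsection{Proof of tameness}

\begin{proof}[Proof of Theorem \ref{thm_tame}]
For each irreducible component $Z_i$ of $Z$, let $D_i\le G$ be its stabilizer and let $P_i$ be its wild inertia group. This is a normal $\ell$-subgroup of $D_i$ which fixes $Z_i$ pointwise. The $P_i$ are all conjugate. Suppose that they are nontrivial.

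\emph{Separability.} Let $F'/F$ be the extension of the completed function fields at the generic points of $Z_i$ and $C$. Its Galois group is $D_i$, which by Lemma \ref{lemma_groups}(c) has a cyclic subgroup of index at most 2. The fixed field of this subgroup has absolute ramification index at most $2e(k)<\ell-1$. Since $\ell$ is odd, Theorem \ref{thm_miki} shows that $F'/F$ has separable residue extension. Thus the map from $\wt Z$ to the normalization $\wt C$ of $C$ is separable. Its degree is $|G|/m$.

\emph{The singularities of $Z$.} Let $\Sigma\subset\wt C$ consist of the origin and, if $C$ is nodal, the two points above the node. In both cases $-2\chi(\cO_{\wt C})+|\Sigma| = 1$. Let $S\subset Z$ be the set of points above the origin or the node. The preimage of $\Sigma$ in $\wt Z$ has $\sum_{y\in S}r_y$ points, so the Hurwitz formula for $\wt Z\to\wt C$ gives
$$-2\chi(\cO_{\wt Z})+\sum_{y\in S}r_y\ge\frac{|G|}{m}.$$
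By Proposition \ref{prop_adjunction}, this means that
\begin{equation}\label{eq_squeeze}
\sum_{y\in Z}c_y\le\sum_{y\in S}r_y.
\end{equation}
If $y$ lies above the origin, then $h_y=1$, since $R$ is $G$-stable and $G$ is transitive on the fibers of $\cY\to\cE$. If $y$ lies above the node, then the completed local ring of $\cY$ at $y$ is a finite extension of that of $\cE$, and both are domains. By lying over, $Z$ has a branch at $y$ above each branch of $C$. Thus $r_y+h_y\ge2$, and hence $c_y\ge r_y$, for every $y\in S$.

Now \eqref{eq_squeeze} forces $c_y=r_y$ for $y\in S$ and $c_y=0$ for $y\notin S$. By Proposition \ref{prop_adjunction}, we get $r_y=1$ unless $y$ lies above the node. In that case $Z$ has exactly two branches at $y$, one above each branch of $C$.

\emph{Normality.} Suppose distinct components $Z_i,Z_j$ meet at $y$. Then $y$ lies above the node, and its stabilizer $G_y$ preserves each of the two branches. So $P_i$ and $P_j$ are normal subgroups of $G_y$. Their product is an $\ell$-group, hence is cyclic. Since they have the same order, $P_i=P_j$. The curve $Z$ is connected, because $\cY$ is connected and proper over the complete ring $\cO$. Hence all the $P_i$ are equal to one nontrivial normal $\ell$-subgroup of $G$. By Lemma \ref{lemma_groups}(c), $G$ is elementary, a contradiction.
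\end{proof}

\section{Specialization of rational Markoff structures}\label{section_good}

In this section we specialize rational Markoff structures to characteristic $\ell$, and bound their number when $E$ has good reduction.

\subsection{The admissible cover attached to several structures}

It is convenient to specialize all the structures under consideration at once.

\begin{sit}\label{sit}
Let $k/\bQ_\ell$ be finite, with $\kappa=\bF_Q$ and $2e(k)<\ell-1$. Let $E/k$ have good or split multiplicative reduction. Let $\rho_1,\ldots,\rho_n$ represent distinct $k$-rational Markoff structures mod $p$. By Lemma \ref{lemma_basic}(a) and Theorem \ref{thm_tame}, the product map
$$(\rho_1,\ldots,\rho_n):\pi_1(E^\circ)\longrightarrow\bG^n$$
is tamely ramified along $C$, say with index $N$. We now replace $k$ by $k(\varpi^{1/N})$ and make no further use of the bound on $e(k)$. This does not change $\kappa$ or $C$, and by Abhyankar's lemma the product map becomes unramified along $C$.

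Let $H\le\bG^n$ be its image, and let $\ol H\trianglelefteq H$ be the image of $\pi_1(E^\circ_{\ol k})$. By construction,
\begin{equation}\label{eq_distinct}
\text{the projections $\pr_i:\ol H\to\bG$ are non-elementary and pairwise non-conjugate.}
\end{equation}
Let $\cY$ be the normalization of $\cE$ in the $H$-cover, and let $Z := \cY\otimes_\cO\ol\kappa$.
\end{sit}

The next lemma says that $\cY\to\cE$ has the local form of an admissible cover \cite[\S2.1]{Che24}, even though $\ell$ may divide $|H|$.

\begin{lemma}\label{lemma_admissible} In Situation \ref{sit}, the following are true.
\begin{itemize}
\item[(a)] The map $Z\to C_{\ol\kappa}$ is an $H$-torsor away from the origin and the node. Above the origin, $Z$ is smooth and the ramification index is $p$.
\item[(b)] Every point of $Z$ above a node of $C$ is a node, with one branch above each branch of $C$. Its stabilizer in $H$ is cyclic of order prime to $\ell$, and acts on the cotangent lines of the two branches by mutually inverse faithful characters.
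\item[(c)] The stabilizer in $H$ of each connected component of $Z$ is $\ol H$.
\end{itemize}
\end{lemma}
\begin{proof} Part (a) follows from purity of the branch locus and Abhyankar's lemma \cite[X.3.1, XIII.5]{SGA1}.

Near a node, $\cE$ is \'etale locally given by $uv=\varpi^s$. It is log regular for the divisor $C$. The log purity theorem \cite[Theorem B]{Moc99} says that a cover of a log regular scheme which is tame in codimension one is Kummer \'etale. Thus $\cY$ is \'etale locally obtained by adjoining roots of monomials in $u$ and $\varpi$, of order prime to $\ell$. The valuations of $(u,\varpi)$ along the two branches are $(0,1)$ and $(s,1)$. Since the cover is unramified along both, it is obtained by adjoining $u^{1/w}$ for some $w\mid s$. So it is given by $u=u_1^w$, $v=v_1^w$, $u_1v_1=\varpi^{s/w}$, which proves (b).

In particular $\cY/\cO$ has geometrically reduced fibers, so its Stein factorization is \'etale over $\cO$. The connected components of its geometric generic and special fibers therefore correspond $H$-equivariantly. This gives (c).
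\end{proof}

\subsection{Good reduction}

We will use the following lifting theorem.

\begin{thm}[{de Jong \cite[Theorems 1.2 and 3.5]{dJ01}}]\label{thm_dJ} Let $V$ be a smooth geometrically connected curve over a finite field of characteristic $\ell$, and let $p\ne2,\ell$. Every continuous representation $\pi_1(V)\to\SL_2(\ol\bF_p)$ which is irreducible on the geometric fundamental group lifts to $\SL_2$ over the integers of a finite extension of $\bQ_p$.
\end{thm}

For an elliptic curve $C/\bF_Q$, consider the cuspidal automorphic representations of $\GL_2$ over the function field $\bF_{Q^{12}}(C)$ which have trivial central character and conductor dividing $2[O]$. There are finitely many of them \cite{Har74}, and reduction theory gives an effective bound for their number. Let $N(Q)$ be such a bound, valid for each of the finitely many $C$. It does not involve $p$.

\begin{prop}\label{prop_good} In Situation \ref{sit}, if $E$ has good reduction then $n\le N(Q)$.
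\end{prop}
\begin{proof} Let $C^\circ := C-O$ and $\Delta := \pi_1(C^\circ_{\ol\kappa})$. By Lemma \ref{lemma_admissible}, the special fiber of $\cY$ gives a tamely ramified homomorphism $\varphi:\pi_1(C^\circ)\to H$ with $\varphi(\Delta)=\ol H$. Let $\varphi_i := \pr_i\circ\varphi$. By \eqref{eq_distinct}, the $\varphi_i|_\Delta$ are non-elementary and pairwise non-conjugate.

Since $C^\circ$ is affine, $H^2(\Delta,\pm1)=0$, so $\varphi_i|_\Delta$ lifts to $r_i:\Delta\to\SL_2(\bF)$. There are $|H^1(\Delta,\pm1)|=4$ lifts. They are irreducible, and they are tame because $\ell$ is odd. Frobenius permutes their conjugacy classes, so its 12th power fixes the class of $r_i$. We may choose the conjugating matrix in $\SL_2(\bF)$, where it has finite order. Thus $r_i$ extends continuously to
$$r_i:\pi_1(C^\circ_{\bF_{Q^{12}}})\cong\Delta\rtimes\widehat\bZ\longrightarrow\SL_2(\bF).$$
By Theorem \ref{thm_dJ}, $r_i$ lifts to an irreducible $p$-adic representation with trivial determinant. The kernel of reduction is pro-$p$, so the lift is tame, and its Artin conductor at $O$ is at most 2. The lifts for different $i$ are non-isomorphic, since their reductions are. The Langlands correspondence, due in rank two to Drinfeld (see \cite[Th\'eor\`eme VI.9]{Laf02}), preserves conductors and attaches to them $n$ distinct automorphic representations of the kind counted by $N(Q)$.
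\end{proof}

\section{Frobenius action on cuspidal objects}\label{section_cusps}

In this section we treat multiplicative reduction. Let $U := \bP^1-\{0,1,\infty\}$ over $\kappa=\bF_Q$, and let $\Delta := \pi_1^t(U_{\ol\kappa})$. Fix a compatible system of primitive roots of unity in $\ol\kappa$. It determines a canonical generator of every tame inertia group. By \cite[XIII.2.12]{SGA1}, $\Delta$ is topologically generated by canonical generators of inertia $\gamma_0,\gamma_1,\gamma_\infty$ with $\gamma_0\gamma_1\gamma_\infty=1$. Let $D_j\le\pi_1^t(U)$ be the corresponding decomposition groups. A \emph{Frobenius element at $j$} is an element $F\in D_j$ which maps to the geometric Frobenius of $\kappa$. It satisfies
\begin{equation}\label{eq_tame}
F^{-1}\gamma_jF=\gamma_j^Q.
\end{equation}

\subsection{Gluing data}

The following is the description of cuspidal objects from \cite[\S4]{Che24}, with Frobenius taken into account.

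\begin{prop}\label{prop_gluing} In Situation \ref{sit}, suppose $E$ has split multiplicative reduction. There are Frobenius elements $F_0,F_\infty$ at $0,\infty$, and for each $i$ a continuous homomorphism $\varphi_i:\pi_1^t(U)\to\bG$ and an element $b_i\in\bG$, such that with $a_i := \varphi_i(\gamma_0)$ we have:
\begin{itemize}
\item[(a)] $\varphi_i(\gamma_1)$ has order $p$.
\item[(b)] $b_i\varphi_i(\gamma_\infty)b_i^{-1}=a_i^{-1}$ and $b_i\varphi_i(F_\infty)b_i^{-1}=\varphi_i(F_0)$.
\item[(c)] The groups $\langle a_i,b_i\rangle$ are non-elementary, and the pairs $(a_i,b_i)$ are pairwise non-conjugate.
\end{itemize}
\end{prop}
\begin{proof} Identify the normalization of $C$ with $\bP^1_\kappa$ so that $1$ maps to the origin and $0,\infty$ map to the node. The group $H^+ := H\times\Gal(\ol\kappa/\kappa)$ acts on $Z$ and on its normalization $\wt Z$. Choose a component $W$ of $\wt Z$. It is a Galois cover of $\bP^1_\kappa$, of infinite degree, whose group is the stabilizer of $W$ in $H^+$. By Lemma \ref{lemma_admissible} it is tame, so we get a surjection $\varphi^+$ from $\pi_1^t(U)$ onto this stabilizer, compatible with the maps to $\Gal(\ol\kappa/\kappa)$. We also get points $x_0,x_\infty\in W$ above $0,\infty$ whose stabilizers in $H^+$ are $\varphi^+(D_0)$ and $\varphi^+(D_\infty)$. Let $\varphi$ be the $H$-component of $\varphi^+$, and let $a := \varphi(\gamma_0)$.

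The point of $\wt Z$ which is glued to $x_0$ lies above $\infty$, so it is $bx_\infty$ for some $b\in H$. By Lemma \ref{lemma_admissible}(b), $b\varphi(\gamma_\infty)b^{-1}=a^{-1}$. The gluing commutes with $H^+$, so $x_0$ and $bx_\infty$ have the same stabilizer:
$$b\,\varphi^+(D_\infty)\,b^{-1}=\varphi^+(D_0).$$
Choose any Frobenius element $F_\infty$ at $\infty$. Then $b\varphi^+(F_\infty)b^{-1}=\varphi^+(F_0)$ for some $F_0\in D_0$. Projecting to $\Gal(\ol\kappa/\kappa)$ shows that $F_0$ is a Frobenius element.

The stabilizer of $W$ in $H$ is $M := \varphi(\Delta)=\langle a,b^{-1}ab\rangle$. The components glued to $W$ are the $hb^{\pm1}W$ with $h\in M$. Hence the connected component of $Z$ containing the image of $W$ has stabilizer $\langle M,b\rangle=\langle a,b\rangle$. By Lemma \ref{lemma_admissible}(c), this is $\ol H$.

Now put $\varphi_i := \pr_i\circ\varphi$ and $b_i := \pr_i(b)$. Part (b) is clear, and (c) follows from \eqref{eq_distinct}. Part (a) holds because the inertia groups above the origin are the same on the generic and special fibers.
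\end{proof}

\subsection{A hypergeometric local system}

\begin{defn} Let $\lambda\in\bF^\times$. A continuous homomorphism $\varphi:\pi_1^t(U)\to\bG$ has \emph{type $\lambda$} if $\varphi(\Delta)$ has no fixed point, $\varphi(\gamma_1)$ has order $p$, and both $\varphi(\gamma_0)$ and $\varphi(\gamma_\infty)$ have multipliers $\lambda^{\pm1}$.
\end{defn}

\begin{lemma}[Rigidity]\label{lemma_rigid} Any two homomorphisms of type $\lambda$ are conjugate.
\end{lemma}
\begin{proof} Choose $\mu$ with $\mu^2=\lambda$. Lift $\varphi(\gamma_0),\varphi(\gamma_\infty)$ to $A,A'\in\SL_2(\bF)$, both of trace $\mu+\mu^{-1}$. Then $\tr AA'=\pm2$. If the sign were $+$, then \eqref{eq_fricke} would give $\tr[A,A']=2$, and $\varphi(\Delta)$ would have a fixed point. So the three traces are determined, and hence so is $\varphi|_\Delta$ up to conjugacy. By Lemma \ref{lemma_groups}(a,b), $\varphi(\Delta)$ has trivial centralizer, so $\varphi|_\Delta$ determines $\varphi$.
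\end{proof}

Suppose now that $\lambda^{Q-1}=1$ and $\lambda\ne\pm1$, and let $\varphi$ have type $\lambda$. Let $j\in\{0,\infty\}$, and let $F$ be a Frobenius element at $j$. By \eqref{eq_tame}, $\varphi(F)$ commutes with $\varphi(\gamma_j)$. So it fixes the unique point $x$ at which $\varphi(\gamma_j)$ has multiplier $\lambda$. Define
$$\theta_j(\varphi) := \delta_x(\varphi(F))\in\bF^\times/\mu_{Q-1}.$$
This does not depend on $F$ or on the choice of decomposition group, and it is unchanged if we conjugate $\varphi$.

Let $\eta$ be the quadratic character of $\bF_Q^\times$. For a character $\chi$ of $\bF_Q^\times$, let
$$J(\chi) := \sum_{t\ne0,1}\chi(t)\eta(1-t)\in\bZ[\mu_{Q-1}].$$
We fix an embedding $\bQ(\mu_{Q-1})\subset\ol\bQ_p$, and use it to reduce these numbers to $\bF$.

\begin{prop}\label{prop_jacobi} Suppose $\lambda^{Q-1}=1$ and $\lambda\ne\pm1$, and let $\varphi$ have type $\lambda$. Then there is a character $\chi$ with $\chi^2\ne1$ such that
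$$\theta_0(\varphi)=\theta_\infty(\varphi)=Q/J(\chi)^2\qquad\text{in }\bF^\times/\mu_{Q-1}.$$
\end{prop}
\begin{proof} The pullback of $\varphi$ by $z\mapsto1/z$ also has type $\lambda$. By Lemma \ref{lemma_rigid}, it follows that $\theta_0(\varphi)=\theta_\infty(\varphi)$. By the same lemma, it suffices to compute $\theta_0$ for one homomorphism of type $\lambda$.

Choose $\chi$ so that $\gamma_0$ acts on the Kummer sheaf $\cL_\chi(z)$ by a root of unity which reduces to $\lambda$. Then $\chi^2\ne1$. On the smooth affine surface $V\subset\bA^2$ given by $t(t-1)(z-t)\ne0$, consider the rank one $\ol\bQ_p$-sheaf
$$\cL := \cL_{\chi\eta}(t)\otimes\cL_\eta(t-1)\otimes\cL_\eta(z-t).$$
Let $f:V\to\bA^1$ be the projection to the $z$-line, and let $\cF := R^1f_!\cL$. This is the sheaf attached to Euler's hypergeometric integral. By the formulas for middle convolution \cite[\S3.3]{Kat96}, $\cF|_U$ is lisse and tame of rank 2. Its semisimplified local monodromies are
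$$1\oplus\cL_\chi(z)\ \text{ at }0,\qquad 1\oplus1\ \text{ at }1,\qquad\cL_\eta(z)\oplus\cL_{\chi\eta}(z)\ \text{ at }\infty.$$
Choose a lattice, and let $r:\pi_1^t(U)\to\GL_2(\bF)$ be the reduction of $\cF|_U$. The eigenvalues of $r(\gamma_0),r(\gamma_1),r(\gamma_\infty)$ are $\{1,\lambda\}$, $\{1,1\}$, $\{-1,-\lambda^{-1}\}$. A product of one eigenvalue from each set is $-1$ or $-\lambda^{\pm1}$, so it is never 1. Thus $r|_\Delta$ is irreducible. In particular $r(\gamma_1)\ne1$, and the projectivization of $r$ has type $\lambda$.

On every geometric fiber of $f$, the sheaf $\cL$ is ramified at $t=0$. Hence $R^if_!\cL=0$ for $i\ne1$, and
$$H^0_c(\bA^1_{\ol\kappa},\cF)=H^1_c(V_{\ol\kappa},\cL)=0$$
by Artin vanishing and Poincar\'e duality. So the stalks $\cF_0$ and $\cF_1$ inject into the inertia invariants of $\cF|_U$ at $0$ and $1$. By the Euler characteristic formula, both stalks have dimension one. By the trace formula, Frobenius acts on them respectively by
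$$-\sum_{t\ne0,1}\chi\eta(t)\eta(t-1)\eta(-t)=-J(\chi)\qquad\text{and}\qquad-\sum_{t\ne0,1}\chi\eta(t)\eta(t-1)\eta(1-t)=\eta(-1).$$

Let $F_0,F_1$ be Frobenius elements at $0,1$. Then $r(F_1)$ acts by $\eta(-1)$ on the line fixed by the nontrivial unipotent element $r(\gamma_1)$. By \eqref{eq_tame}, its other eigenvalue is $Q\eta(-1)$, so $\det r(F_1)=Q$. The character $(\det r)^{Q-1}$ is trivial on $\Delta$, so $\det r(F_0)\in Q\cdot\mu_{Q-1}$. Now $r(F_0)$ acts by $-J(\chi)$ on the line fixed by $r(\gamma_0)$. Hence it acts on the $\lambda$-eigenline of $r(\gamma_0)$ by $Q/J(\chi)$, up to $\mu_{Q-1}$. The ratio of these two eigenvalues is $\theta_0=Q/J(\chi)^2$.
\end{proof}

\begin{defn}\label{def_exceptional} Let
$$\mathcal N(Q) := Q\,(Q^4-1)\prod_{\chi^2\ne1}\left(J(\chi)^{4(Q-1)}-Q^{2(Q-1)}\right).$$
This is a Galois-invariant algebraic integer, so it lies in $\bZ$.
\end{defn}

\begin{lemma}\label{lemma_parity} If $Q=\ell^f$ with $f$ odd, then $\mathcal N(Q)\ne0$.
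\end{lemma}
\begin{proof} The field $\bQ(\mu_{Q-1})$ is unramified at $\ell$, so it has a $\bZ$-valued valuation $v$ with $v(\ell)=1$. If the factor for $\chi$ were zero, we would have $v(J(\chi))=f/2$.
\end{proof}

\subsection{The bound in the multiplicative case}

\begin{prop}\label{prop_mult} In Situation \ref{sit}, suppose $E$ has split multiplicative reduction and $p\nmid\mathcal N(Q)$. Then $n\le Q$.
\end{prop}
\begin{proof} Take the data of Proposition \ref{prop_gluing}. We first fix $i$ and drop it from the notation. Write $a' := \varphi(\gamma_\infty)=b^{-1}a^{-1}b$, and let $\lambda^{\pm1}$ be the multipliers of $a$. We have $a\ne1$, since otherwise $\varphi(\gamma_1)=1$. By \eqref{eq_tame}, $a$ is conjugate to $a^Q$, so
$$\lambda^{Q-1}=1\qquad\text{or}\qquad\lambda^{Q+1}=1.$$
Since $\langle a,b\rangle$ is non-elementary, $bx\ne x$ for every fixed point $x$ of $a$.

\emph{Step 1: $\lambda\ne-1$.} Otherwise $a$ and $a'$ are involutions whose product has order $p$. Then $\varphi(\Delta)$ is dihedral of order $2p$ and has a unique fixed point $x$. The image of $\varphi$ normalizes $\varphi(\Delta)$, so it also fixes $x$. Let $\delta := \delta_x\circ\varphi$. Then $\delta^2$ is trivial on $\Delta$. Applying \eqref{eq_tame} to $\gamma_1$ shows that $\delta$ takes the value $Q^{-1}$ on a Frobenius element at 1. Hence
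$$\delta(F_0)^2=\delta(F_\infty)^2=Q^{-2}.$$
The element $\varphi(F_0)=b\varphi(F_\infty)b^{-1}$ fixes $x$ with multiplier $\delta(F_0)$, and fixes $bx\ne x$ with multiplier $\delta(F_\infty)$. By \eqref{eq_multiplier}, $Q^4=1$ in $\bF$. This contradicts $p\nmid\mathcal N(Q)$.

\emph{Step 2: $\varphi$ has type $\lambda$.} We must show that $\varphi(\Delta)$ has no fixed point. Suppose it fixes $x$. Since $\varphi(\gamma_1)$ has multiplier 1, we have $\delta_x(a')=\delta_x(a)^{-1}$. Then $a=b(a')^{-1}b^{-1}$ fixes the distinct points $x$ and $bx$ with the same multiplier. By \eqref{eq_multiplier}, this gives $a=1$ or $\lambda=-1$, and both are excluded.

\emph{Step 3: $\lambda^{Q+1}=1$.} Otherwise $\lambda^{Q-1}=1$ and $\lambda\ne\pm1$. Let $x'$ be the point at which $a'$ has multiplier $\lambda$. Then $a$ has multiplier $\lambda^{-1}$ at $bx'$. So by \eqref{eq_multiplier}, the multiplier of $\varphi(F_0)$ at $bx'$ represents $\theta_0(\varphi)^{-1}$. It is also the multiplier of $\varphi(F_\infty)$ at $x'$, which represents $\theta_\infty(\varphi)$. Thus $\theta_0(\varphi)\theta_\infty(\varphi)=1$. By Proposition \ref{prop_jacobi},
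$$\left(Q^2/J(\chi)^4\right)^{Q-1}=1\qquad\text{in }\bF,$$
which again contradicts $p\nmid\mathcal N(Q)$.

\emph{Step 4: counting.} Fix the set $\{\lambda^{\pm1}\}$, and consider the indices $i$ which give rise to it. By Step 2 and Lemma \ref{lemma_rigid}, we may conjugate the pairs $(\varphi_i,b_i)$ so that these $\varphi_i$ are all equal to one $\varphi$. The elements $F_0,F_\infty$ do not depend on $i$. So by Proposition \ref{prop_gluing}(b,c), the $b_i$ are distinct elements of a single coset of the centralizer $\Gamma$ of $\{a,\varphi(F_0)\}$.
\begin{itemize}
\item Suppose $\lambda=1$. The centralizer of $a$ is the additive group $\bF$. By \eqref{eq_tame}, conjugation by $\varphi(F_0)^{-1}$ multiplies it by $Q\ne1$. Hence $\Gamma$ is trivial.
\item Suppose $\lambda\ne\pm1$. The centralizer of $a$ is a torus. By Step 3 and \eqref{eq_tame}, $\varphi(F_0)$ inverts $a$, so it swaps the two fixed points and inverts the torus. Hence $|\Gamma|=2$.
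\end{itemize}
There are at most $\frac{Q-1}{2}$ sets $\{\lambda^{\pm1}\}$ of the second kind. Therefore $n\le1+2\cdot\frac{Q-1}{2}=Q$.
\end{proof}

\section{Applications to rational points on $M(\SL_2(\bF_q))$}\label{section_applications}

In this section we combine the two reduction types and prove the results of the introduction.

\subsection{Uniform boundedness}\label{ss_uniform}

\begin{thm}\label{thm_local} Let $k/\bQ_\ell$ be a finite extension with $12e(k)<\ell-1$, whose residue field has $Q=\ell^f$ elements with $f$ odd. Let $p$ be an odd prime which does not divide the nonzero integer $\mathcal N(Q)$. Then the number of $k$-rational Markoff structures mod $p$ on an elliptic curve $E/k$ is at most $N(Q)$ if $j(E)\in\cO$, and at most $Q$ otherwise.
\end{thm}
\begin{proof} The integer $\mathcal N(Q)$ is nonzero by Lemma \ref{lemma_parity}, and $p\ne\ell$ because $\ell\mid\mathcal N(Q)$.

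If $j(E)\notin\cO$, then a quadratic twist of $E$ has split multiplicative reduction. We conclude by Lemma \ref{lemma_basic}(b) and Proposition \ref{prop_mult}.

If $j(E)\in\cO$, then since $\ell\ge5$, rescaling a short Weierstrass equation shows that $E$ has good reduction over $k'=k(\varpi^{1/4})$ or $k'=k(\varpi^{1/6})$. The field $k'$ has residue field $\bF_Q$, and $2e(k')\le12e(k)<\ell-1$. A $k$-rational structure is $k'$-rational, so we conclude by Proposition \ref{prop_good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For (a), fix a prime $\ell>12d+1$. If $[K:\bQ]=d$, then $\sum_{v\mid\ell}e_vf_v=d$ is odd. So some place $v\mid\ell$ has odd residue degree $f_v\le d$, and $12e_v\le12d<\ell-1$. An embedding $\ol K\subset\ol{K_v}$ identifies $\bY_p(E)$ with $\bY_p(E_{K_v})$, and sends $K$-rational structures to $K_v$-rational ones. By Theorem \ref{thm_local}, we may take
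$$B := \max_f\,\max\{\ell^f,N(\ell^f)\},\qquad P := \max_f|\mathcal N(\ell^f)|,$$
where $f$ runs over the odd positive integers at most $d$.

For (b), choose a prime $\ell\ge17$ which splits completely in $K$, and apply Theorem \ref{thm_local} with $k=\bQ_\ell$.
\end{proof}

\subsection{Rational points and four-point covers}\label{ss_points}

\begin{proof}[Proof of Theorem \ref{thm_points}]
Suppose $M_q$ has a $K$-point, and choose an elliptic curve $E/K$ with the corresponding $j$-invariant. The point is represented by a surjection $\pi_1(E^\circ_{\ol K})\to\SL_2(\bF_q)$ whose monodromy around $O$ has trace $-2$. By \S\ref{ss_traces}, its projectivization is a Markoff structure with image $\PSL_2(\bF_q)$. Since the point is $K$-rational, the orbit of this structure under $\Aut(E_{\ol K})=\mu_s$ is Galois-stable.

This orbit is a torsor under a quotient $\mu_{s'}$ of $\mu_s$. By Kummer theory, the map $H^1(K,\mu_s)\to H^1(K,\mu_{s'})$ is surjective. So after replacing $E$ by a twist, we may assume that the torsor is trivial. Then $E$ has a $K$-rational Markoff structure with image $\PSL_2(\bF_{p^r})$. By Lemma \ref{lemma_basic}(c) and Theorem \ref{thm_main}, $r\le B$, a contradiction.

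For the last statement, an element of order $2p$ in $\SL_2(\bF_q)$ has trace $-2$, so such a cover would give a $K$-point of $M_q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_rigp}]
Suppose there is such an extension. The branch point of index $p$ is $K$-rational, so we may assume that it is $\infty$. The other three are the roots of a separable cubic $g\in K[t]$. Let $E$ be the curve $y^2=g(t)$. By Abhyankar's lemma, the pullback of the cover to $E$ is unramified on $E^\circ$ and has ramification index $p$ at $O$. Its geometric monodromy group has index at most 2 in the original group, so it contains $\PSL_2(\bF_q)$. By Lemma \ref{lemma_basic}(a), we obtain a $K$-rational Markoff structure on $E$. As before, Lemma \ref{lemma_basic}(c) and Theorem \ref{thm_main} give $r\le B$, a contradiction.
\end{proof}

\end{document}
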